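\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
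\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Gorenstein curves of genus at most $8$ are smoothable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every reduced Gorenstein curve singularity of genus at most $8$ is smoothable. The bound is sharp,
so the moduli stack of reduced Gorenstein curves of arithmetic genus $g$ is irreducible exactly when $g\le 8$.
The proof uses no classification of singularities. It reduces the problem to cones over self-associated
sets of points.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Gorenstein curves are natural candidates for the boundary points of a compactification of $\MM_{g,n}$,
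since they still carry a canonical line bundle. For instance, the compactifications of Smyth \cite{Smyth} in genus $1$
and of Battistella \cite{B2} in genus $2$ parametrize such curves. Let $\GG_{g,n}$ be the stack of all
reduced connected projective Gorenstein curves over $\C$ of arithmetic genus $g$, with $n$ distinct smooth marked points.
A basic question about this stack is whether the smooth curves are dense in it. In this paper we answer it for all $g$ and $n$.

The question is local. The {\it genus} of a curve singularity with $r$ branches and delta invariant $\de$ is
$\de-r+1$, and $\GG_{g,n}$ is irreducible if and only if all Gorenstein singularities of genus at most $g$ are smoothable.
Without the Gorenstein condition smoothability fails, as was discovered by Mumford \cite{Mumford} and
Pinkham \cite{Pinkham}. Pinkham's examples, which are unions of general lines through a point, occur already in genus $3$.
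Gorenstein examples were found only recently, by Stevens \cite{Stevens}. He showed that the cone over a general
self-associated set of $2g-2$ points in $\P^{g-2}$ is not smoothable for $g\ge 11$.

In the positive direction, Gorenstein curve singularities of embedding dimension at most $4$ are smoothable
\cite{Waldi}, thanks to the structure theorem of Buchsbaum and Eisenbud \cite{BE}. However, the embedding dimension
is unbounded in every positive genus. Gorenstein singularities have been classified in genus $1$ by Smyth
\cite{Smyth}, and in genus $2$ and $3$ by Battistella \cite{B2,B3}, and the lists grow quickly.
Our main result locates the genus in which smoothability first fails.

\medskip

\noindent
{\bf Theorem A}[=Thm.\ \ref{main-thm}+Prop.\ \ref{genus9-prop}].
{\it Every reduced Gorenstein curve singularity of genus at most $8$ is smoothable. Moreover, it has a deformation
whose nearby fibers have exactly one singular point, which is a node. There are reduced Gorenstein curve singularities of genus $9$
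which are not smoothable.}

\medskip

\noindent
{\bf Theorem B}[=Thm.\ \ref{moduli-thm}].
{\it The stack $\GG_{g,n}$ is irreducible if and only if $g\le 8$. For $g\le 8$ every singular curve in $\GG_{g,n}$
is a limit of curves with one node.}

\medskip

The new part is the smoothability statement. The examples in genus $9$ are again the cones considered by Stevens.
The parameter count which shows that they are not smoothable is of the kind used in \cite{Petrakiev} and \cite{Stevens},
and we include it for completeness. Theorem B is an analog for curves of the theorem of
Casnati, Jelisiejew and Notari \cite{CJN} that finite Gorenstein schemes of degree at most $13$ are smoothable.

The proof has two parts. In Section \ref{def-sec} we construct deformations of a Gorenstein singularity $R$ of genus
$g$ and embedding dimension $e\ge 5$. If $R$ is a union of two subcurves meeting in a scheme of length $2$, we deform
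the subcurves separately and glue them again. Otherwise $e\le g-1$. If moreover $g\le e+3$, we show that $R$ is obtained by pinching a much simpler
curve $S$ along a Cartier divisor. The pinching is specified by a Lagrangian subspace
in the algebra of an anticanonical subscheme of $S$. Since Lagrangian subspaces always deform,
a smoothing of $S$ together with this subscheme induces a deformation of $R$.
For $g\le 8$ these two constructions leave only the cones over self-associated sets of $10$, $12$ and $14$ points.
In Section \ref{cones-sec} we treat these cones by Pinkham's method of sweeping out by hyperplane sections, using the
description of self-associated sets due to Bath \cite{Bath}, Eisenbud--Popescu \cite{EP} and Petrakiev \cite{Petrakiev}.

\section{Deformations of Gorenstein curve singularities}\label{def-sec}

\subsection{The residue pairing}

We work over $\C$, and $\dim$ of a module means its dimension over $\C$.
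A {\it curve ring} is the ring $S$ of germs of holomorphic functions on a reduced curve along a finite set of points.
It is a product of local rings. We denote by $\wt S=\prod_{i=1}^r\C\{t_i\}$ its normalization, by $J$ the Jacobson radical of $\wt S$,
and by $K$ the total ring of fractions. A {\it singularity} is a curve ring $(R,\fm)$ which is local and not regular. We set
$$\de(R)=\dim \wt R/R,\qquad g(R)=\de(R)-r+1=\dim J/\fm,\qquad e(R)=\dim\fm/\fm^2.$$

A {\it lattice} is a $\C$-subspace $M\sub K$ such that $J^N\sub M\sub J^{-N}$ for some $N$. A subring of $\wt S$ which is a lattice is again
a curve ring. We write $MM'$ for the span of the products, and $(M:M')=\{f\in K \mid fM'\sub M\}$.

Let $\eta$ be a meromorphic $1$-form on the normalization, nonzero on every branch, and let $\Res$ denote the sum of the residues
over all branches. For a lattice $M$ we set
$$M^\perp=\{f\in K\mid \Res(fm\eta)=0 \text{ for all } m\in M\}.$$
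This is an involution on lattices which reverses inclusions and preserves codimensions. By Rosenlicht's description of the
dualizing module (see \cite[Ch.\ IV]{Serre}), we have $\om_S=S^\perp\eta$. Thus, $S$ is Gorenstein with $\om_S=S\eta$
if and only if $S^\perp=S$. In this case $M^\perp=(S:M)$ for every lattice $M$ which is an $S$-module.

The first part of the next lemma goes back to Bass \cite{Bass}.

\begin{lem}\label{plus-lem}
Let $R$ be a Gorenstein singularity, with $\om_R=R\eta$.

\noindent
(i) The lattice $R^+:=\fm^\perp$ is a ring, equal to $(\fm:\fm)$, and $\dim R^+/R=1$.

\noindent
(ii) If $R$ is not a node then $R^+$ is local. Its maximal ideal $\fn$ satisfies $\fn^\perp=\fn$, and
\begin{equation}\label{m-n-eq}
\fm=\{f\in\fn\mid \Res(f\eta)=0\}.
\end{equation}
\end{lem}

\Pf . (i) The maximal ideal of any singularity is not invertible, so $(R:\fm)=(\fm:\fm)$. This ring
is strictly bigger than $R$, because $R$ has depth $1$. In the Gorenstein case it equals $\fm^\perp$, and $\dim\fm^\perp/R=\dim R/\fm=1$.

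\noindent
(ii) Suppose that $R^+$ contains nonzero idempotents $\eps_1,\eps_2$ with $\eps_1+\eps_2=1$. Then $\fm=\fm_1\times\fm_2$, where $\fm_j$ is the maximal ideal
of $\eps_jR$, and
$$R\subsetneq \eps_1R\times\eps_2R\sub(\fm_1:\fm_1)\times(\fm_2:\fm_2)=R^+.$$
By (i), the second inclusion is an equality. Hence both rings $\eps_jR$ are regular, and $R$ is a node.

If $R^+$ is local then $R^+/\fm\simeq\C[u]/(u^2)$, so $\fn^2\sub\fm$ and $\fn\sub\fn^\perp$. Both $\fn$ and $\fn^\perp$ contain $\fm$
with codimension $1$, so they are equal. Finally, $\fm=(R^+)^\perp=(\C+\fn)^\perp$, which is \eqref{m-n-eq}.
\ed

\begin{defi}
A Gorenstein singularity $R$, other than a node, is a {\it connected sum} if $\eps\fm^2\sub R$ for some idempotent $\eps\neq 0,1$ of $\wt R$.
\end{defi}

We will see in Proposition \ref{sum-prop} that such a singularity consists of two subcurves meeting in a scheme of length $2$.
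The name is borrowed from a similar construction in \cite{AAM}. The next lemma is a local counterpart of
the canonical embedding theorem for $3$-connected curves in \cite{CFHR}.

\begin{lem}\label{embdim-lem}
Let $R$ be a Gorenstein singularity with $e(R)\ge 3$, which is not a connected sum. Set $\fd=J^\perp$. Then
$$\dim(\fn^2+\fd)/\fd=g(R)-1-e(R).$$
In particular, $e(R)\le g(R)-1$.
\end{lem}

\Pf . Set $E=(\fm^2)^\perp=(R:\fm^2)$. This is an $R^+$-module, and $E\fm\sub R^+$. We claim that $E\fm\sub\fn$.
Otherwise $fx$ is a unit of $R^+$ for some $f\in E$ and $x\in\fm$. Then $x^{-1}\in E$, that is, $\fm^2\sub xR$.
So the maximal ideal of the Artinian Gorenstein ring $R/xR$ has square zero. This forces $\dim R/xR\le 2$ and $e(R)\le 2$, a contradiction.

Since $\fn=\fn^\perp$, the claim gives $\fm\fn\sub E^\perp=\fm^2$. Hence $E\fm^2\sub\fn\fm\sub\fm^2$. Thus, $E=(\fm^2:\fm^2)$ is a
subring of $\wt R$. By assumption it has no nontrivial idempotents, so $E\sub\C+J$.

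Note that $\fd\sub\fn^\perp=\fn$. Passing to orthogonals and using \eqref{m-n-eq}, we get
$$\fm^2\supset(\C+J)^\perp=\fd\cap\fm.$$
The subspace $(\C+J)^\perp$ has codimension $1$ in $\fd$, so $\fn=\fm+\fd$. Therefore, $\fm/(\fd\cap\fm)\simeq\fn/\fd$ as algebras without unit, and
$\fm/\fm^2\simeq\fn/(\fn^2+\fd)$. It remains to note that $\dim\fn/\fd=\dim J/\fn=g(R)-1$.
\ed

\subsection{Singularities which deform to a node}

Set $\La=\C\{\si\}$. A {\it deformation} of a curve ring $S$ is a flat semilocal analytic $\La$-algebra $\cS$ with $\cS/\si\cS=S$. Its
{\it nearby fibers} are the fibers of a small representative over small $\si\neq 0$. They are reduced, and they are Gorenstein if $S$ is.
The sum of the delta invariants of the singular points of a nearby fiber is at most $\dim\wt S/S$ (see \cite[Sec.\ II.2.6]{GLS}).

For our induction we need a slightly stronger property than smoothability.

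\begin{defi}
A singularity {\it deforms to a node} if it has a deformation whose nearby fibers have exactly one singular point, which is a node.
\end{defi}

Recall that for a reduced projective curve $C$ there are no local-to-global obstructions: the map
\begin{equation}\label{local-global-eq}
\Def(C)\to\prod_{x\in\operatorname{Sing}(C)}\Def(C,x)
\end{equation}
is smooth. In particular, $C$ is a limit of smooth curves if and only if all its singularities are smoothable
(see \cite[Sec.\ 29]{Hartshorne}).

\begin{lem}\label{limit-lem}
(i) A singularity which deforms to a node is smoothable.

\noindent
(ii) Suppose that $R$ has a deformation whose nearby fibers are singular, and that all their singular points deform to a node.
Then $R$ deforms to a node.
\end{lem}

\Pf . Choose a projective curve $C$ whose only singularity is the given one. In the algebraic stack of reduced projective curves,
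let $\NN$ be the locally closed locus of curves with exactly one singular point, which is a node.
By the smoothness of \eqref{local-global-eq}, the singularity deforms to a node if and only if $C\in\ov\NN$. This gives (i), since $\NN$ lies in the closure of the locus of smooth curves.

A singular projective curve all of whose singularities deform to a node also lies in $\ov\NN$. Indeed, we can deform it to a singular nodal curve, and then smooth all the nodes but one.
In the situation of (ii), extend the given deformation to a deformation of $C$. Its nearby fibers lie in $\ov\NN$, hence so does $C$.
\ed

\begin{prop}\label{small-prop}
A Gorenstein singularity $R$ with $e(R)\le 4$ deforms to a node.
\end{prop}

\Pf . We use induction on $\de(R)$. Write $R=\C\{x_1,\ldots,x_4\}/I$.

Assume first that $I=(f_1,f_2,f_3)$. Since $R$ is singular, we can assume that $f_1$ has no linear part. Consider the deformation given by the ideal
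$$(f_1+\si x_1x_2,\ f_2+\si x_3,\ f_3+\si x_4).$$
For triples of equations whose first member has no linear part, having a node at the origin is a Zariski open condition on the $2$-jets.
It holds for $\si=\infty$, hence for all but finitely many $\si$. The other singular points of a nearby fiber have smaller delta invariant than $R$.
So we conclude by the induction assumption and Lemma \ref{limit-lem}(ii).

If $R$ is not a complete intersection then, by \cite{BE}, the ideal $I$ is generated by the submaximal Pfaffians of a skew-symmetric matrix $\phi$ of odd size $m\ge 5$, with $\phi(0)=0$.
Any skew-symmetric perturbation of $\phi$ gives a deformation of $R$, since it lifts the resolution of \cite{BE}.
The linear part of $\phi$ consists of four skew forms on $\C^m$. These have a common isotropic plane, because $\dim Gr(2,m)>4$.
So we can assume that the entry $\phi_{12}$ has no linear part.

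Write $\phi$ in blocks of sizes $3$ and $m-3$, and perturb it to
$$\begin{pmatrix} A & B\\ -B^T & D+\si D_0\end{pmatrix},$$
where $D_0$ is a constant invertible skew-symmetric matrix. For $\si\neq 0$ the fiber is defined near the origin by the three entries
of the skew-symmetric matrix $A+B(D+\si D_0)^{-1}B^T$. They vanish at the origin, and one of them has no linear part.
So the origin is a singular complete intersection point with delta invariant at most $\de(R)$, which is covered by the first case.
The other singular points have smaller delta invariant than $R$, and we apply Lemma \ref{limit-lem}(ii) again.
\ed

\subsection{Anticanonical pairs}

\begin{defi}
An {\it anticanonical pair} $(S,\fa)$ consists of a curve ring $S$ and an ideal $\fa\sub S$, such that $\fa=S^\perp$ with respect to some form $\eta$.
Its {\it degree} is $\dim S/\fa$. A {\it smoothing} of the pair consists of a deformation $\cS$ of $S$ with smooth nearby fibers, and an ideal $\cA\sub\cS$, such that
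$\cS/\cA$ is flat over $\La$, has special fiber $S/\fa$, and has reduced nearby fibers.
\end{defi}

The form $\Res(ff'\eta)$ on $S/\fa$ is nondegenerate, so this algebra is Gorenstein. A pair is the product of its local factors, and it
has a smoothing if each of them does.

\begin{lem}\label{deg2-lem}
Let $(S,\fa)$ be an anticanonical pair of degree $2$, with $S$ local. Then $S^-:=\C+\fa$ is a Gorenstein singularity.
If $S^-$ deforms to a node then $(S,\fa)$ has a smoothing.
\end{lem}

\Pf . We have $S/\fa=\C[u]/(u^2)$ with $\Res(u\eta)\neq 0$. Multiplying $\eta$ by a unit $1+cu$ does not change $S^\perp$, and allows us to assume
that $\Res\eta=0$. Then $S^-$ is its own orthogonal. So it is a Gorenstein singularity with maximal ideal $\fa$, and $(S^-)^+=\fa^\perp=S$.

Let $\cR$ be a deformation of $S^-$ whose nearby fibers have one node and no other singular points. The singular points of the fibers form a section, whose
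ideal we denote by $\cI$. Set $\cS=\Hom_\cR(\cI,\cR)$. The ring $\cR$ is Gorenstein and $\cI$ is a maximal Cohen--Macaulay module, so
$\Ext^1_\cR(\cI,\cR)=0$. Hence, the formation of $\cS$ commutes with passing to fibers. Also, $\cS/\cR\simeq\Ext^1_\cR(\cR/\cI,\cR)\simeq\La$.

By Lemma \ref{plus-lem}(i), the image of $\cS\cI$ in $\cR/\cI=\La$ vanishes for every value of $\si$. Thus, $\cS=\Hom_\cR(\cI,\cI)$ is a commutative ring, finite over $\cR$, in which $\cI$ is an ideal.
It is a deformation of $S$, and $\cS/\cI$ is free of rank $2$ over $\La$. A nearby fiber of $\cS$ is the normalization of the nodal fiber of $\cR$, and
$\cI$ cuts out the two points over the node. So $(\cS,\cI)$ is a smoothing.
\ed

We also need one series of pairs of degree $3$.

\begin{lem}\label{deg3-lem}
Let $S=\C\{x_1,\ldots,x_r\}/(x_ix_j \mid i\neq j)$, where $r\ge 1$. Let $\fa$ be the kernel of the homomorphism $S\to\C[u]/(u^3)$ given by
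$x_1\mapsto u$ and $x_i\mapsto u^2$ for $i\ge 2$. Then $(S,\fa)$ has a smoothing.
\end{lem}

\Pf . Choose distinct numbers $z_2,\ldots,z_r$ with $c_i:=1-z_i^3\neq 0$. Consider the $\C[\si]$-subalgebra of $\C(z)[\si]$ generated by
$$x_1=\si z,\qquad x_i=\frac{\si^2c_i}{z-z_i}\ \text{ for } i\ge 2.$$
For distinct $i,j\ge 2$ we have
$$x_1x_i=\si z_ix_i+\si^3c_i,\qquad (z_i-z_j)x_ix_j=\si^2(c_jx_i-c_ix_j).$$
So $1$ and the positive powers of $x_1,\ldots,x_r$ span this algebra over $\C[\si]$. They are linearly independent, as one sees by looking at the poles.
Hence, the germ at the origin is a deformation of $S$. Its nearby fibers are open subsets of the $z$-line.

Restriction to $z^3=1$ maps the algebra onto $\C[\si][u]/(u^3-\si^3)$, where $u=\si z$. It sends $x_1$ to $u$ and $x_i$ to
$u^2+\si z_iu+\si^2z_i^2$. Its kernel is the required ideal $\cA$.
\ed

\begin{prop}\label{sum-prop}
Let $R$ be a connected sum. There exist Gorenstein singularities $R_1$, $R_2$ with $\de(R_j)<\de(R)$ and $g(R_j)\le g(R)$, such that
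if $R_1$ and $R_2$ deform to a node then so does $R$.
\end{prop}

\Pf . Let $\eps_1=\eps$ and $\eps_2=1-\eps$, where $\eps\fm^2\sub R$. Set
$$S_j=\eps_jR,\qquad \fa_j=R\cap\eps_jK,\qquad D=R/(\fa_1+\fa_2)=S_j/\fa_j,$$
so that $R=S_1\times_DS_2$. An element of $\eps_jK$ is orthogonal to $S_j$ if and only if it is orthogonal to $R$.
Hence, $(S_j,\fa_j)$ is an anticanonical pair, and $D$ is Gorenstein. Since $\fm^2\sub\fa_1+\fa_2$, we get $\dim D\le 2$.
If $\dim D=1$ then $\eps\in R^+$, contrary to Lemma \ref{plus-lem}(ii). So $D=\C[u]/(u^2)$.

Set $R_j=S_j^-$. Then $\de(R_j)=\dim\wt S_j/S_j+1$, which gives
$$\de(R_1)+\de(R_2)=\de(R),\qquad g(R_1)+g(R_2)=g(R)+1.$$
We have $\de(R_j)\ge g(R_j)\ge 1$, because $\fa_j$ is strictly contained in the maximal ideal of $S_j$. The required inequalities follow.

Assume that $R_1$ and $R_2$ deform to a node. By Lemma \ref{deg2-lem}, the pairs $(S_j,\fa_j)$ have smoothings $(\cS_j,\cA_j)$.
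Lifting $u$ and completing the square, we can write $\cS_j/\cA_j=\La[u]/(u^2-d_j)$ with $0\neq d_j\in\si\La$.
After a finite base change in each of the two families, we can assume that $d_1=d_2=\si^N$. Set $\cD=\La[u]/(u^2-\si^N)$.
Since $\cD$ is flat over $\La$, the ring $\cS_1\times_\cD\cS_2$ is a deformation of $R$. Its nearby fibers consist of two smooth curves meeting in two nodes.
It remains to apply Lemma \ref{limit-lem}(ii).
\ed

\subsection{Pinching along a Lagrangian subspace}

\begin{defi}
A {\it pinching datum} $(S,\theta,t,W)$ consists of a curve ring $S$, a meromorphic form $\theta$ which is nonzero on every branch,
a nonzerodivisor $t\in S\cap J$, and a lattice $W$. We require that
$$t\in\fa\sub W=W^\perp\sub S,\qquad\text{where } \fa=S^\perp$$
and the orthogonals are taken with respect to $\theta$. The {\it rank} of the datum is $h=\dim S/W$. The datum is {\it simple}
if $S$ is regular and $t$ has only simple zeros.
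\end{defi}

Thus, $(S,\fa)$ is an anticanonical pair of degree $2h$, and $W/\fa$ is a Lagrangian subspace of $S/\fa$. We associate with the datum the subspace
\begin{equation}\label{pinch-eq}
R(S,\theta,t,W)=\C+\{tw\mid w\in W,\ \Res(w\theta/t)=0\}\sub S.
\end{equation}
It is a subring. Indeed, for $w,w'\in W$ we have $(tw)(tw')=t\cdot tww'$, where $tww'\in\fa\sub W$ and $\Res(ww'\theta)=0$.
It contains $t^3S$ and is contained in $\C+J$. The functional $\Res(w\theta/t)$ is nonzero on $W$, because $t^{-1}\notin W=W^\perp$.
Hence, $R=R(S,\theta,t,W)$ is a singularity, and
\begin{equation}\label{colength-eq}
\dim S/R=\dim S/tS+h.
\end{equation}
For a simple datum we have $tS=J$, so $g(R)=h+1$.

\begin{prop}\label{pinch-def-prop}
Let $(S,\theta,t,W)$ be a pinching datum of rank $h$, such that $(S,\fa)$ has a smoothing. Then $R(S,\theta,t,W)$ has a deformation whose
nearby fibers have exactly one singular point, associated with a simple datum of rank $h$.
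\end{prop}

\Pf . Let $(\cS,\cA)$ be a smoothing. We extend $\theta$, $t$ and $W$ in turn.

The $\cS$-module $\cA$ is maximal Cohen--Macaulay, so $\Ext^1_\cS(\cA,\om_{\cS/\La})=0$. Hence, the isomorphism $\fa\to\om_S$ given by $\theta$ lifts to a homomorphism
$\cA\to\om_{\cS/\La}$, which is again an isomorphism. We view it as a relative meromorphic form, still denoted by $\theta$.
On a nearby fiber $\theta$ has no zeros, and it has simple poles at the $2h$ points cut out by $\cA$.

Next, choose a lift $t_0\in\cA$ of $t$, and generators $a_1,\ldots,a_m$ of $\cA$. For $c\in\C^m$ consider the lift $t_c=t_0+\si\sum_j c_ja_j$.
Over $\si\neq0$ the total space is smooth, $\cA$ is a line bundle, and at each point the affine map from $\C^m$ to the fiber of $\cA$ given by $c\mapsto t_c$ is surjective.
By Sard's theorem, for general $c$ the section $t_c$ of this line bundle has a smooth zero locus, containing no component of the curve defined by $\cA$.
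For such $c$ the zero scheme of the function $t_c$ is generically reduced and finite over the disk. So $t_c$ has only simple zeros on the nearby fibers.
From now on we write $t$ for $t_c$.

For $f\in\cS[1/t]$, let $\Res(f\theta)$ be the sum of the residues of $f\theta$ at the zeros of $t$ in a fiber. It is given by a contour integral, so it belongs to $\La$, and it vanishes
for $f\in\cA$. We get a symmetric form $\Res(ff'\theta)$ on the free $\La$-module $\cS/\cA$. It is nondegenerate, since this is true modulo $\si$.
The Lagrangian Grassmannian of this form is smooth over $\La$. Hence, $W/\fa$ lifts to a Lagrangian direct summand $\cW/\cA$.

Now set
$$\cR=\La+\{tw\mid w\in\cW,\ \Res(w\theta/t)=0\}.$$
As before, this is a subring of $\cS$ containing $t^3\cS$. It is finite over $\C\{\si,t^3\}$, so it is an analytic algebra. The functional $\Res(w\theta/t)$ maps $\cW$ onto $\La$.
Therefore, $\cS/\cR$ has a filtration whose quotients $\cS/(\La+t\cS)$, $\cS/\cW$ and $\La$ are free over $\La$. It follows that $\cR$ is flat over $\La$, and that each of its fibers
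is obtained from the fiber of $\cS$ by applying \eqref{pinch-eq} along the zeros of $t$. This is the required deformation.
\ed

We now come to the key step: if the embedding dimension is close to the genus, then there is a pinching datum with a very mild curve $S$.

\begin{prop}\label{pinch-exist-prop}
Let $R$ be a Gorenstein singularity which is not a connected sum. Assume that $e(R)\ge 3$ and $g(R)\le e(R)+3$.
Then $R$ is associated with a pinching datum $(S,\theta,t,W)$ of rank $h\le g(R)-1$, such that every local factor $(S_p,\fa_p)$ of $(S,\fa)$
is of one of the following types:

\noindent
(a) $S_p$ is regular and the degree is at most $1$;

\noindent
(b) the degree is $2$, $g(S_p^-)\le 2$ and $\de(S_p^-)<\de(R)$;

\noindent
(c) the pair is one of those in Lemma \ref{deg3-lem}.
\end{prop}

\Pf . Let $\eta$, $\fn$ and $\fd$ be as in Lemmas \ref{plus-lem} and \ref{embdim-lem}. A general element $t\in\fn$ has the smallest possible order on every branch, so
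$\fn\sub t\wt R$. Set
$$\theta=t^2\eta,\qquad W=t^{-1}\fn.$$
In the rest of the proof all orthogonals are taken with respect to $\theta$. We have
$$1,t\in W=W^\perp\sub\wt R,\qquad J^\perp=t^{-2}\fd.$$
Let $n_i$ be the order of the pole of $\theta$ on the $i$th branch. Then $\wt R^\perp=\prod t_i^{n_i}\C\{t_i\}$ is contained in $W$, so $n_i\ge 0$. Also,
$J^\perp=\prod t_i^{n_i-1}\C\{t_i\}$.

Consider the ideal $\fb=J^\perp\cap\wt R$ of $\wt R$, and let $\ov W$ be the image of $W$ in $\wt R/\fb$. By Lemma \ref{embdim-lem},
$$\dim\ov W^{\,2}=\dim(\fn^2+\fd)/\fd\le 2.$$
Since $1\in W$, we have $\ov W\sub\ov W^{\,2}$. If $\dim\ov W\le1$ then $\ov W$ is spanned by $1$. So in all cases $\ov W^{\,2}=\ov W$.
This means that
$$S:=W+\fb$$
is a subring of $\wt R$, with $\dim S/\fb\le 2$. We have $\fa=S^\perp\sub W^\perp=W$. The element $t$ is orthogonal to $W$ because $t\in W$, and it is orthogonal to $\fb$ because $t\in J$.
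So $t\in\fa$, and $(S,\theta,t,W)$ is a pinching datum. By \eqref{m-n-eq}, the associated singularity is $R$. Its rank satisfies
$$h\le\dim\wt R/W=\dim t\wt R/\fn\le\dim J/\fn=g(R)-1.$$

It remains to describe the local factors. If $n_i\le 1$ then $\fb$ contains the factor $\C\{t_i\}$ of $\wt R$. So this is a factor of $S$, of type (a).
Let $S_p$ be any other local factor, with maximal ideal $\fm_p$. We mark the corresponding factors of other lattices by the subscript $p$.
All branches of $S_p$ have $n_i\ge 2$, so $\fb_p=J_p^\perp$. Passing to orthogonals in $\fb_p\sub S_p$, we get
$$\fa_p\sub\fm_p\sub J_p,\qquad \dim J_p/\fa_p=\dim S_p/\fb_p\le 2.$$
Thus, the degree of $(S_p,\fa_p)$ is $1$, $2$ or $3$.

If the degree is $1$ then $\fm_p\simeq\om_{S_p}$. Hence $(\fm_p:\fm_p)=S_p$, and $S_p$ is regular.

If the degree is $2$ then $g(S_p^-)=\dim J_p/\fa_p\le 2$. Since $t\in\fa$, formula \eqref{colength-eq} gives $\dim S/R\ge 2$. Hence
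$\de(S_p^-)\le\dim\wt R/S+1<\de(R)$, and we have type (b).

If the degree is $3$ then $\fm_p=J_p$ and $\dim S_p/\fb_p=2$. So $S_p$ is a union of coordinate axes, and $\fb_p$ has codimension $1$ in $J_p$.
After renumbering, the pole orders of $\theta$ on the branches of $S_p$ are $3,2,\ldots,2$. Rescale the coordinates $t_i$ so that all leading coefficients of $\theta$ are $1$.
Then $\fa_p=(\C+J_p)^\perp$ consists of the functions
$$(c_1t_1^2+\ldots,\ c_2t_2+\ldots,\ c_3t_3+\ldots,\ \ldots)\quad\text{with}\quad \sum c_i=0.$$
This is the ideal in Lemma \ref{deg3-lem}, so we have type (c).
\ed

\section{Self-associated points and moduli of Gorenstein curves}\label{cones-sec}

\subsection{Cones over self-associated sets of points}

We view $\C^{2h}$ as an algebra with the coordinatewise product, and equip it with the quadratic form $\sum x_i^2$. Let $H$ be the hyperplane $\sum x_i=0$.
For a Lagrangian subspace $V\sub\C^{2h}$ we have $V^2\sub H$, so
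$$R_V=\Big\{\sum_{k\ge0}f_kt^k\in\C^{2h}\{t\}\ \Big|\ f_0\in\C\cdot1,\ f_1\in V,\ f_2\in H\Big\}$$
is a ring. It is its own orthogonal with respect to $dt/t^3$. Thus, $R_V$ is a Gorenstein singularity of genus $h+1$.
These singularities form a flat family over the Lagrangian Grassmannian. The latter has dimension $\binom h2$, and its two components are interchanged
by changing the sign of one coordinate.

\begin{lem}\label{simple-lem}
A Gorenstein singularity $R$ associated with a simple datum of rank $h$ is an ordinary cusp, or a connected sum, or is isomorphic to $R_V$ for a Lagrangian subspace $V\sub\C^{2h}$.
\end{lem}

\Pf . Since $t\in\fa\sub S$, the form $\theta$ has no zeros and has at most simple poles. Suppose that it is regular on some branch, and let $\eps$ be the idempotent of this branch.
Then $\eps\fm^2\sub\eps t^2S\sub R$. So $R$ is a connected sum unless this is the only branch, in which case $R=\C+t^2\C\{t\}$.

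Otherwise there are $2h$ branches, and $\eta=\theta/t^2$ has a pole of order $3$ on each of them. Choose coordinates such that
$\eta=(t_i^{-3}+O(t_i^{-1}))dt_i$. The lattice $tW$ lies between $J^2$ and $J$, and it is its own orthogonal with respect to $\eta$. So it corresponds to a Lagrangian subspace $V\sub J/J^2=\C^{2h}$.
For $f\in J$, the number $\Res(f\eta)$ is the sum of the coefficients of the $t_i^2$. Hence $R=R_V$.
\ed

Let $h\ge 2$. If no coordinate vanishes identically on $V$, then the coordinates define an ordered set $\Ga_V$ of $2h$ points in the projective space of lines in $V^*$. A basis of $V$
identifies this space with $\P^{h-1}$. The sets obtained in this way are the classical {\it self-associated} sets (see \cite{EP}).
We denote by $Z_h\sub(\P^{h-1})^{2h}$ the closure of their locus. The following facts are well known.

\begin{lem}\label{general-lem}
For general $V$, the singularity $R_V$ is the vertex of the reduced affine cone over $\Ga_V$. The variety $Z_h$ is irreducible of dimension $\binom h2+h^2-1$.
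\end{lem}

\Pf . A general $V$ is the graph of $\sqrt{-1}A$, where $A$ is an orthogonal matrix with no zero entries. A vector $a\in\C^{2h}$ is orthogonal to $V^2$ if and only if
$aV\sub V$, and for such $V$ this forces $a\in\C\cdot1$. So $V^2=H$. A vector $a$ orthogonal to $VH$ satisfies $aV\sub\C\cdot1$, which forces $a=0$. So $V^3=\C^{2h}$.
The same holds for the higher powers, since $V$ contains an invertible element. Thus, $R_V$ is generated by $tV$, which is the first assertion.

A pair consisting of $V$ and a basis is determined by the corresponding point of $Z_h$ up to multiplication by an invertible element $\lambda\in\C^{2h}$.
The subspace $\lambda V$ is Lagrangian only if $\lambda^2$ is orthogonal to $V^2=H$, that is, only if $\lambda$ is proportional to a vector of signs. This gives the dimension.
The two components of the Lagrangian Grassmannian give the same sets of points, so $Z_h$ is irreducible.
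\ed

We will use the following description of small self-associated sets. The case $h=5$ is due to Bath \cite{Bath} (see \cite[Sec.\ 9]{EP}).
The cases $h=6,7$ are the main results of Petrakiev \cite{Petrakiev}.

\begin{thm}\label{sections-thm}
A general self-associated set of $2h$ points in $\P^{h-1}$ is

\noindent
(i) for $h=5$, the intersection of an elliptic normal quintic with a quadric;

\noindent
(ii) for $h=6$, a linear section of the $10$-dimensional spinor variety in $\P^{15}$;

\noindent
(iii) for $h=7$, a linear section of $Gr(2,6)\sub\P^{14}$.
\end{thm}

All these intersections are transversal, since the number of points equals the degree.

\begin{prop}\label{cone-prop}
For $h=5,6,7$, every singularity $R_V$ deforms to a node.
\end{prop}

\Pf . By Lemma \ref{limit-lem}(ii), we can assume that $V$ is general. Then $\Ga=\Ga_V$ is a transversal linear section $\Sigma\cap\P^{h-1}$ of a smooth arithmetically Cohen--Macaulay variety $\Sigma$
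of dimension at least $2$. For $h=6,7$ this is Theorem \ref{sections-thm}. For $h=5$, recall that an elliptic normal quintic is a linear section of $Gr(2,5)$.
We take for $\Sigma$ the intersection of $Gr(2,5)$ with a general quadric extending the given one. It is smooth along $\Ga$ by transversality, and elsewhere by Bertini's theorem.

For the same reasons, a general linear space $\P^{h+1}\supset\P^{h-1}$ meets $\Sigma$ in a smooth surface $Y$. The dual variety of a smooth surface other than a plane is a hypersurface.
So the pencil of hyperplane sections of $Y$ through $\Ga$ has a singular member $C\sub\P^h$. The curve $C$ is smooth along $\Ga$, and every component of $C$ meets $\Ga$.
Hence, $C$ is reduced. Its singularities are planar and lie in $C\setminus\Ga$.

Let $\si$ be the linear form defining $\P^{h-1}$ in $\P^h$. The affine cone over $C$ is Cohen--Macaulay. So $\si$ makes it a flat family, whose special fiber is the reduced cone over $\Ga$.
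By Lemma \ref{general-lem}, this is a deformation of $R_V$. The fiber over $\si\neq0$ is the affine curve $C\setminus\Ga$ rescaled by $\si$, so its singular points tend to the vertex as $\si\to0$.
They deform to a node by Proposition \ref{small-prop}. Now Lemma \ref{limit-lem}(ii) applies.
\ed

\subsection{Case $g\le 8$}

\begin{thm}\label{main-thm}
Every Gorenstein singularity $R$ with $g(R)\le 8$ deforms to a node. In particular, it is smoothable.
\end{thm}

\Pf . We use induction on $\de(R)$. Let $R'$ be any Gorenstein singularity with $g(R')\le 8$ and $\de(R')\le\de(R)$. By Propositions \ref{small-prop} and \ref{sum-prop}
and the induction assumption,

\smallskip

\noindent
$(*)$ if $e(R')\le 4$ or $R'$ is a connected sum, then $R'$ deforms to a node.

\smallskip

So we can assume that $e(R)\ge 5$ and that $R$ is not a connected sum. Then $g(R)\le e(R)+3$, and Proposition \ref{pinch-exist-prop} gives a pinching datum for $R$ of rank $h\le 7$.
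Every local factor of the pair $(S,\fa)$ has a smoothing. For type (a) we take the trivial family. For type (b) we use the induction assumption and Lemma \ref{deg2-lem}.
For type (c) we use Lemma \ref{deg3-lem}.

By Proposition \ref{pinch-def-prop}, there is a deformation of $R$ whose nearby fibers have exactly one singular point $R'$, associated with a simple datum of rank $h$.
The singularity $R'$ is Gorenstein, with $\de(R')\le\de(R)$ and $g(R')=h+1\le 8$. If it is not covered by $(*)$, then $R'\simeq R_V$ by Lemma \ref{simple-lem}, and
$5\le e(R')\le h$ by Lemma \ref{embdim-lem}. So it is covered by Proposition \ref{cone-prop}. In either case $R'$ deforms to a node. Both assertions now follow from Lemma \ref{limit-lem}.
\ed

\subsection{Case $g\ge 9$}

We use Mukai's theorem \cite{Mukai} that a general canonical curve of genus $9$ is a transversal linear section of the symplectic Lagrangian Grassmannian $LG(3,6)\sub\P^{13}$.

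\begin{prop}\label{genus9-prop}
For $h=8$ and general $V$, the singularity $R_V$ of genus $9$ is not smoothable.
\end{prop}

\Pf . Let $M\sub(\P^7)^{16}$ be the closure of the locus of ordered sets $\iota^{-1}(LG(3,6))$, where $\iota:\P^7\to\P^{13}$ is a linear embedding transversal to $LG(3,6)$.
Such embeddings depend on $8\cdot14-1=111$ parameters, and $\iota^{-1}(LG(3,6))$ does not change when we compose $\iota$ with an element of $Sp_6$.
The stabilizer of a general $\iota$ fixes four general Lagrangian subspaces of $\C^6$. Three of them have stabilizer $O_3$, and the fourth corresponds to a general quadratic form in three variables.
So the stabilizer is finite, and
$$\dim M\le 111-21=90<91=\dim Z_8$$
by Lemma \ref{general-lem}. Thus, $\Ga_V\notin M$ for general $V$.

Let $C_V$ be the union of $16$ projective lines with coordinate $t$, glued at $t=0$ so as to form the singularity $R_V$. Its arithmetic genus is $9$. A basis of $H^0(C_V,\om_{C_V})$ is given by
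$$\om_0=dt/t^3,\qquad \om_j=v_j\,dt/t^2,$$
where $v_1,\ldots,v_8$ is a basis of $V$. The zero scheme of $\om_0$ consists of the $16$ reduced points $t=\infty$, and $(\om_1:\ldots:\om_8)$ maps them to $\Ga_V$.

Suppose that $R_V$ is smoothable. Then $C_V$ lies in the closure of $\MM_9$. So it is the special fiber of a family over a disk whose other fibers satisfy the conclusion of Mukai's theorem.
Since $h^0(\om)$ is constant in this family, the forms $\om_j$ extend to it. The zeros of $\om_0$ give $16$ disjoint sections. On a nearby fiber, their images under $(\om_1:\ldots:\om_8)$
form a transversal hyperplane section of the canonical curve, hence a point of $M$. Passing to the limit, we get $\Ga_V\in M$, a contradiction.
\ed

\begin{thm}\label{moduli-thm}
The stack $\GG_{g,n}$ is irreducible if and only if $g\le 8$. For $g\le 8$ every singular curve in $\GG_{g,n}$ is a limit of curves with one node.
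\end{thm}

\Pf . The smooth curves form a nonempty irreducible open substack of $\GG_{g,n}$. Smooth marked points extend along any deformation of a curve, so we can ignore them.

Every singular point of a reduced connected curve of arithmetic genus $g$ has genus at most $g$. So for $g\le 8$ both assertions follow from Theorem \ref{main-thm} and
the smoothness of \eqref{local-global-eq}.

For $g=9$, the curve $C_V$ with general $V$ is not a limit of smooth curves, by Proposition \ref{genus9-prop}. For $g>9$ the same is true of the curve
obtained by attaching to $C_V$ a smooth curve of genus $g-9$ at a node.
\ed

\begin{rem}
The bound $g\le 8$ enters the proof of Theorem \ref{main-thm} twice. It guarantees that Propositions \ref{small-prop}, \ref{sum-prop} and \ref{pinch-exist-prop} together cover all singularities,
and it keeps the resulting cones within the range of Theorem \ref{sections-thm}. In genus $9$ the singularities of embedding dimension $5$ fall outside Proposition \ref{pinch-exist-prop},
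and we do not know the number of irreducible components of $\GG_{9,0}$.
\end{rem}

\end{document}
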